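# The critical gauge coupling for Klein–Gordon–Maxwell vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benci and Fortunato proved that the Klein–Gordon–Maxwell system with a nonnegative potential $W$ has a three-dimensional vortex of winding number $\ell$ when the coupling $q$ is sufficiently small. Their construction needs $q=O(1/\ell)$. Under the same hypotheses we find the exact threshold $q_\ell$ for the existence of vortices whose energy is less than their charge, and we construct a continuum of vortices for every $q<q_\ell$. If $W(s)=s^2/2+O(s^3)$, then $q_\ell^2\log\ell\to2\pi\kappa$, where $\kappa$ is given by a planar variational problem. Under mild further hypotheses, no vortex of any energy or frequency exists when $q^2\log(2+\ell)$ is large.

## 1. Introduction

### Setting

Let $(r,\theta,z)$ be cylindrical coordinates on $\mathbb R^3$ and let $\Sigma=\{r=0\}$. For a matter field $u(r,z)e^{i(\ell\theta-\omega t)}$, with $\ell\in\mathbb Z$ and coupling $q\ge0$, the Klein–Gordon–Maxwell equations are

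$$
\begin{aligned}
&-\Delta u+\big(|\ell\nabla\theta-qA|^2-(\omega-q\phi)^2\big)u+W'(u)=0,\\
&-\Delta\phi=q(\omega-q\phi)u^2,\qquad \nabla\times\nabla\times A=q(\ell\nabla\theta-qA)u^2 .
\end{aligned}\tag{1.1}
$$

We assume the hypotheses of [1], with the mass normalized to one:

**(W)** $W\in C^2([0,\infty))$, $W\ge0$, $W(0)=W'(0)=0$, $W''(0)=1$, and $W(s_0)<s_0^2/2$ for some $s_0>0$.

There is no growth condition. We extend $W$ evenly to $\mathbb R$.

Let $X_\ell$ be the space of real axisymmetric $u\in H^1(\mathbb R^3)$ with $\ell u/r\in L^2$. Let $\mathcal A$ be the space of fields $\alpha(r,z)e_\theta\in \mathcal D^{1,2}(\mathbb R^3)^3$. These fields are divergence free, so $\int|\nabla\times A|^2=\int|\nabla A|^2$.

An **$\ell$-vortex** is a distributional solution $(u,\omega,\phi,A)\in X_\ell\times\mathbb R\times\mathcal D^{1,2}\times\mathcal A$ of (1.1) on $\mathbb R^3$ with $u\ge0$, $u\ne0$ and $W(u)\in L^1$. We allow $\ell=0$. The equations imply that $A\neq0$ exactly when $q\ell\ne0$, and that $\phi\ne0$ exactly when $q\omega\neq0$. Changing the signs of $(\ell,A)$ and of $(\omega,\phi)$, we may and do assume $\ell\ge0$ and $\omega\ge0$.

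The energy and the charge are

$$
E=\frac12\int\Big(|\nabla u|^2+|\nabla\phi|^2+|\nabla A|^2+\big(|\ell\nabla\theta-qA|^2+(\omega-q\phi)^2\big)u^2+2W(u)\Big),\qquad
\sigma=\int(\omega-q\phi)u^2 .
$$

We call a vortex **hylomorphic** if $E<\sigma$, that is, if its energy is less than that of free particles with the same total charge.

### Previous results

Benci and Fortunato [1, 2] proved that for each $\ell$ there is $\bar q>0$ such that an $\ell$-vortex exists for $0\le q\le\bar q$. They do not estimate $\bar q$. Their trial function has fixed height on a torus whose two radii are of the same order $R$, and their trial charge is of order $R^3$. The inequality $E<\sigma$ then forces $R\gtrsim\ell$ and $qR\lesssim1$. So their argument reaches only $q=O(1/\ell)$.

Mugnai and Rinaldi [3] state an existence theorem for given $q$ and $\ell$ under a hypothesis that involves both parameters (see the remark below). They also prove nonexistence under sign conditions on $W(s)-s^2/2$ and its derivative that do not involve $q$.

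For non-spinning solutions, Benci and Fortunato [4] obtained a family of stable solitons for small $q$. Bonanno [5] studied the dependence on the charge when $\ell=0$, including large $q$. In the physics literature, spinning solutions were computed numerically in [6], and a maximal coupling for radial solutions is discussed in [7].

I know of no earlier sharp existence range for vortices, and of no determination of how the range depends on $\ell$.

### New results

For $u\in X_\ell$ and $A\in\mathcal A$ put

$$
\mathcal T_q(u,A)=\int\big(|\nabla u|^2+|\nabla A|^2+|\ell\nabla\theta-qA|^2u^2\big),\qquad I_q(u,A)=\mathcal T_q(u,A)+2\int W(u),
$$

$$
K_q(u)=\min_{\Phi\in\mathcal D^{1,2}}\int\big(|\nabla\Phi|^2+(1-q\Phi)^2u^2\big).
$$

Taking extrema over $0\neq u\in X_\ell$ and $A\in\mathcal A$, define

$$
\lambda_\ell(q)=\inf\sqrt{\frac{I_q(u,A)}{K_q(u)}},\qquad q_\ell^2=\sup\frac{K_1(u)-2\int W(u)}{\mathcal T_1(u,A)} .
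$$

**Theorem 1 (exact threshold).** Assume (W).

1. The number $q_\ell$ lies in $(0,\infty]$ and is nonincreasing in $\ell$. We have $\lambda_\ell(q)<1$ if and only if $0\le q<q_\ell$.
2. If $0\le q<q_\ell$, then for every $\lambda\in(\lambda_\ell(q),1)$ there is an $\ell$-vortex with $E=\lambda\sigma$ and $0<\omega\le\lambda$.
3. Every $\ell$-vortex satisfies $E\ge\lambda_\ell(q)\sigma$.

In particular, a hylomorphic $\ell$-vortex exists if and only if $q<q_\ell$.

The main result gives the size of $q_\ell$. For $U\in H^1(\mathbb R^2)$ put $e(U)=\int(|\nabla U|^2+2W(U))$ and $M(U)=\int U^2$. Define

$$
\kappa=\sup_{U\ne0}\Big(\frac1{e(U)}-\frac1{M(U)}\Big),\qquad b=\sup_{s>0}\frac{s^2/2-W(s)}{s^3}.
$$

**Theorem 2 (size of the threshold).** Assume (W).

(a) We have $\liminf_{\ell\to\infty}q_\ell^2\log\ell\ge2\pi\kappa>0$. Hence $q_\ell\ge c_W/\sqrt{\log(2+\ell)}$ for all $\ell$, with $c_W>0$.

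(b) If $W(s)=s^2/2+O(s^3)$ as $s\to0$, then $\kappa<\infty$ and
$$\lim_{\ell\to\infty}q_\ell^2\log\ell=2\pi\kappa .$$

(c) If $b<\infty$, then $q_\ell\le2b$ and $q_\ell\le Cb/\sqrt{\log(2+\ell)}$, with an absolute constant $C$.

(d) If $b=\infty$ and $W(s)\le s^2/2+Cs^3$ near $0$, then $q_\ell=\infty$ for all $\ell$.

The logarithmic rate remains optimal when the requirement $E<\sigma$ is dropped.

**Theorem 3 (nonexistence).** Assume (W). Suppose also that $W>0$ on $(0,\infty)$, that $\liminf_{s\to\infty}W'(s)>0$, and that $W'(s)\ge s-\beta s^2$ near $0$ for some $\beta>0$. There is $C_W$ such that the existence of any $\ell$-vortex implies
$$q^2\log(2+\ell)\le C_W .$$

Theorems 2(b) and 3 apply to every polynomial that satisfies (W) and is positive on $(0,\infty)$. An example is the standard sextic $\frac12s^2-a_1s^4+a_2s^6$ with $a_1>0$ and $a_1^2<2a_2$. For these potentials, the largest winding number of a hylomorphic vortex is
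$$\exp\big((2\pi\kappa+o(1))/q^2\big)\qquad(q\to0),$$
and no vortex has winding number above $\exp(C_W/q^2)$. The construction in [1] reaches winding numbers of order $1/q$.

We do not determine the best constant in Theorem 3, and we make no claim about stability.

*Remark.* The hypothesis in [3] is that $W(s)-s^2/2\le-Ds^\tau$ on an interval $[0,\varepsilon_0]$, where $\tau>2$ and $D\ge c_\tau(1+\ell^2)^{(\tau-2)/2}\max(1,q)^{3(\tau-2)}$. Theorem 3 shows that $\varepsilon_0$ cannot be taken arbitrarily small there. Indeed $W=s^2/2-s^4/4+s^5/5$ satisfies the inequality near $0$ with $\tau=5$ and any $D$.

The elimination of $\phi$, the use of the energy/charge ratio, and the removal of the axis come from [1, 4]. The compactness argument uses ideas of Lions [8] and Brezis–Lieb [9]. The main new difficulty is that $A$ can screen the winding, so the energy does not control $\ell^2\int u^2/r^2$ uniformly. Lemma 4 shows that it does control the same integral with the charge density in place of $u^2$.

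## 2. Preliminaries

Let $G(x)=1/(4\pi|x|)$ and $D(f)=\int f\,(G*f)$.

**The electric potential.** The minimizer $\Phi_u$ in the definition of $K_q(u)$ is unique, hence axisymmetric. Throughout we write
$$V=q\Phi_u,\qquad \nu=(1-V)u^2 .$$
Truncation and the Euler–Lagrange equation give
$$
0\le V\le1,\qquad-\Delta V=q^2\nu,\qquad V=q^2G*\nu,\qquad K_q(u)=\int\nu\le\int u^2. \tag{2.1}
$$
The second equation of (1.1) is equivalent to $\phi=\omega\Phi_u$. When it holds,
$$
2E=I_q(u,A)+\omega^2K_q(u),\qquad\sigma=\omega K_q(u).\tag{2.2}
$$
Thus $E\ge\omega\sqrt{I_qK_q}\ge\lambda_\ell(q)\sigma$, which proves Theorem 1(3).

Testing with $\max(\Phi_v,\Phi_w)$ shows that, for $f\ge0$,
$$
u^2\le v^2+w^2+f\quad\Longrightarrow\quad K_q(u)\le K_q(v)+K_q(w)+\int f.\tag{2.3}
$$
For a bounded function $f$, use $(1-q\Phi)^2\ge2f(1-q\Phi)-f^2$ and minimize in $\Phi$. This gives
$$
K_q(u)\ge\int(2f-f^2)u^2-q^2D(fu^2),\quad\text{with equality for }f=1-V.\tag{2.4}
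$$
Freezing $\Phi=\Phi_u$ in the definition of $K_q$, and $f=1-V$ in (2.4), traps $K_q(u+t\xi)$ between two polynomials in $t$. They have the same value and derivative at $t=0$, so
$$
\frac{d}{dt}K_q(u+t\xi)\Big|_{t=0}=2\int(1-V)^2u\xi.\tag{2.5}
$$

**Scaling.** Let $q>0$, $u(x)=\tilde u(qx)$ and $A(x)=\tilde A(qx)$. Then
$$K_q(u)=q^{-3}K_1(\tilde u),\qquad I_q(u,A)=q^{-3}\Big(q^2\mathcal T_1(\tilde u,\tilde A)+2\int W(\tilde u)\Big).$$
Therefore
$$
\lambda_\ell(q)<1\iff q^2<q_\ell^2\qquad(q>0).\tag{2.6}
$$
For $0\le\ell'<\ell$, replacing $(\ell,A)$ by $(\ell',\ell'A/\ell)$ does not increase $I_q$. So $\lambda_\ell(q)$ is nondecreasing in $\ell$.

**Truncation.** Let $0\le u\in H^1$ with $W(u)\in L^1$, in dimension two or three. Choose $t_n\ge n$ with $W(t_n)\le1+\inf_{[n,\infty)}W$. Then
$$W(t_n)\,|\{u>t_n\}|\le\int_{\{u>t_n\}}(1+W(u))\to0.$$
Hence $\int W(\min(u,t_n))\to\int W(u)$. In particular, trial functions for $\lambda_\ell(q)$ and $\kappa$ may be taken nonnegative and bounded. For $\kappa$, a further cutoff makes them compactly supported, because $W(s)\le Cs^2$ on bounded intervals.

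**The potential of a ring.** Let $\Pi=\{p=(r,z):r>0\}$, with $dp=dr\,dz$. For axisymmetric $f$ we have $(G*f)(p)=\int_\Pi\mathcal G(p,p')f(p')\,dp'$, where
$$
\mathcal G(p,p')=\frac{r'}{4\pi}\int_{-\pi}^{\pi}\frac{dt}{\sqrt{|p-p'|^2+4rr'\sin^2(t/2)}}
=\frac1{2\pi}\sqrt{\frac{r'}r}\Big(\log\frac{\sqrt{rr'}}{|p-p'|}+O(1)\Big).\tag{2.7}
$$
The last expression holds uniformly for $|p-p'|\le\sqrt{rr'}$.

**Lemma 4.** Let $q>0$ and $0\ne u\in X_\ell$. For all $\varphi\in\mathcal D^{1,2}$ and $A\in\mathcal A$,
$$
q^2\int\nu\varphi^2\le q^2\int\frac{\nu}{V}\varphi^2\le\int|\nabla\varphi|^2,\tag{2.8}
$$
$$
\int\big(|\nabla A|^2+|\ell\nabla\theta-qA|^2u^2\big)\ge\ell^2\int\frac\nu{r^2}.\tag{2.9}
$$

*Proof.* By (2.1), $0<V\le1$. For $\varphi\in C_c^\infty$ and $\varepsilon>0$, the classical Picone argument gives
$$q^2\int\frac{\nu\varphi^2}{V+\varepsilon}=\int\nabla V\cdot\nabla\frac{\varphi^2}{V+\varepsilon}\le\int|\nabla\varphi|^2 .$$
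Fatou's lemma and density give (2.8).

Apply (2.8) to the components of $A$. Then use the identity
$$\frac{1-V}V|a|^2+|\xi-a|^2=(1-V)|\xi|^2+\frac{|a-V\xi|^2}V$$
with $a=qA$ and $\xi=\ell\nabla\theta$. This gives (2.9). ∎

From now on we write $f_a(M)=M/(1+aM)$.

## 3. Lower bounds for the threshold

**Proof of Theorem 2(a) and Theorem 1(1).** Take a function equal to $s_0$ on a large disc and cut off in a layer of width one. It has $e(U)<M(U)$, so $\kappa>0$.

Fix $0<\kappa_0<\kappa$. Choose a bounded, compactly supported $U$ with $e(U)<f_{\kappa_0}(M)$, where $M=M(U)$. For large $\ell$ set
$$R=\ell\log\ell,\qquad u(r,z)=U(r-R,z),\qquad q^2=2\pi\kappa_0/\log\ell .$$
Since $\ell/R\to0$, and by (2.7),
$$
I_q(u,0)=2\pi R\,(e(U)+o(1)),\qquad\int u^2=2\pi R\,(M+o(1)),\qquad q^2D(u^2)=2\pi R\,(\kappa_0M^2+o(1)).
$$
Optimizing (2.4) over constants $f$ gives
$$
K_q(u)\ge\frac{(\int u^2)^2}{\int u^2+q^2D(u^2)}=2\pi R\,\big(f_{\kappa_0}(M)+o(1)\big).
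$$
So $I_q(u,0)<K_q(u)$ for large $\ell$. By (2.6), $q_\ell^2\log\ell>2\pi\kappa_0$.

The same function satisfies $I_0(u,0)=I_q(u,0)<K_0(u)$, so $\lambda_\ell(0)<1$ for large $\ell$. The remaining assertions follow from (2.6) and the monotonicity of $\lambda_\ell(q)$ in $\ell$. ∎

**Proof of Theorem 2(d).** Choose $s_j$ with $b_j=(s_j^2/2-W(s_j))/s_j^3\to\infty$. Since $W\ge0$, we have $s_j\to0$. Fix an axisymmetric $\varphi\in C_c^\infty(\mathbb R^3\setminus\Sigma)$ with $0\le\varphi\le1$ and $\varphi=1$ on a nonempty open set.

Put $u_j(x)=s_j\varphi(\sqrt{s_j}\,x)$. By (2.4) with $f=1$,
$$I_q(u_j,0)-K_q(u_j)\le\big(C(1+\ell^2+q^2)-cb_j\big)s_j^{3/2}.$$
For any $q$ and $\ell$ this is negative when $j$ is large. ∎

## 4. Existence: proof of Theorem 1(2)

Fix $q$, $\ell$ and $\lambda\in(\lambda_\ell(q),1)$, and drop the subscript $q$. In Steps 1–3 we assume
$$W'(s)\le C_0s\qquad(s\ge0).\tag{4.1}$$
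In particular $0\le W(s)\le Cs^2$. Away from $s=0$, these steps use only that $W$ is $C^1$.

Regard $E$ and $\sigma$ as functions of $(u,A,\omega)$ through (2.2). Then
$$2(E-\lambda\sigma)=I-(2\lambda\omega-\omega^2)K.\tag{4.2}$$
We minimize $E$ on
$$\mathcal C=\{(u,A,\omega)\in X_\ell\times\mathcal A\times[0,\infty):\ u\ne0,\ E\le\lambda\sigma\}.$$
This set is nonempty, as one sees by taking $\omega=\lambda$. Let $E_*$ be the infimum and let $(u_n,A_n,\omega_n)$ be a minimizing sequence. Replacing $u_n$ by $|u_n|$ and $\omega_n$ by $\min(\omega_n,\lambda)$, we may assume $u_n\ge0$ and $\omega_n\to\omega\in[0,\lambda]$.

**Step 1: a nonzero weak limit.** We have $s^2\le C(W(s)+s^6)$ and $\|A_nu_n\|_2\le\|A_n\|_6\|u_n\|_3$. So $(u_n,A_n)$ is bounded in $X_\ell\times\mathcal A$.

By (4.2), $I(u_n,A_n)\le\lambda^2\|u_n\|_2^2$. Also $2W(s)\ge\frac{1+\lambda^2}2s^2-Cs^4$. Hence
$$
\|\nabla u_n\|_2^2+\frac{1-\lambda^2}2\|u_n\|_2^2\le C\|u_n\|_4^4\le C\sup_Q\|u_n\|_{L^4(Q)}^2\,\|u_n\|_{H^1}^2,
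$$
where $Q$ runs over unit cubes. So there are unit cubes $Q_n$ with $\|u_n\|_{L^4(Q_n)}\ge c>0$. They stay at bounded distance from $\Sigma$, since otherwise their rotated copies would contradict the $L^4$ bound.

After translating in $z$ and passing to a subsequence, $(u_n,A_n)\to(u,A)$ weakly and almost everywhere, with $u\ge0$ and $u\ne0$.

**Step 2: the limit is a minimizer.** Put $v_n=u_n-u$ and $B_n=A_n-A$. The sequences $|v_n|$, $v_n^2$ and $|B_n|^2$ tend weakly to zero in $L^2$, $L^{3/2}$ and $L^3$ respectively. Therefore
$$\|uv_n\|_1+\|Av_n\|_2+\|B_nu\|_2\to0 .$$
It follows that
$$(\ell\nabla\theta-qA_n)u_n=(\ell\nabla\theta-qA)u+(\ell\nabla\theta-qB_n)v_n+o_{L^2}(1),$$
and the second term on the right tends weakly to zero in $L^2$.

For every $S>0$, separating the cases $\max(|s|,|t|)\le S$ and $\max(|s|,|t|)>S$ gives
$$|W(s+t)-W(s)-W(t)|\le C_S|st|+CS^{-4}(s^6+t^6).$$
Apply this to $u$ and $v_n$, let $n\to\infty$, and then let $S\to\infty$. Altogether,
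$$I(u_n,A_n)=I(u,A)+I(v_n,B_n)+o(1).$$
By (2.3),
$$\max\{K(u),K(v_n)\}-o(1)\le K(u_n)\le K(u)+K(v_n)+o(1).$$

Consequently $E(u,A,\omega)\le E_*$ and
$$\limsup E(v_n,B_n,\omega)\le E_*-\tfrac12I(u,A)<E_* .$$
So $(v_n,B_n,\omega)\notin\mathcal C$ for large $n$. This gives $(E-\lambda\sigma)(v_n,B_n,\omega)\ge0$, which also holds if $v_n=0$. Since $2\lambda\omega-\omega^2\ge0$, (4.2) now yields
$$0\ge(E-\lambda\sigma)(u_n,A_n,\omega_n)\ge(E-\lambda\sigma)(u,A,\omega)+o(1).$$

Thus $(u,A,\omega)$ belongs to $\mathcal C$ and is a minimizer. In particular $\omega>0$. Moreover $E=\lambda\sigma$, since otherwise we could decrease $\omega$.

Any triple with the same charge and smaller energy would lie in $\mathcal C$. Hence $(u,A)$ minimizes $I+\sigma^2/K$ with $\sigma$ held fixed.

**Step 3: the equations.** Put $\phi=\omega\Phi_u$ and $\Omega=\omega(1-V)$. Varying $A$ gives
$$\int\nabla A:\nabla B=q\int u^2(\ell\nabla\theta-qA)\cdot B\qquad(B\in\mathcal A).$$
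Both sides are unchanged under $B\mapsto\det(g)\,gB(g^{-1}\cdot)$, for $g\in O(2)$ acting on the first two coordinates. The average of any test field under this action lies in $\mathcal A$. So the third equation of (1.1) holds.

Let $\xi\in X_\ell$ be bounded, and suppose $u$ is bounded on $\{\xi\neq0\}$. By (2.5), varying $u$ in the direction $\xi$ gives
$$
\int\nabla u\cdot\nabla\xi+\big(|\ell\nabla\theta-qA|^2-\Omega^2\big)u\xi+W'(u)\xi=0.\tag{4.3}
$$
Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Taking $\xi=u\,\eta(u/j)$ shows that $\int(C_0u-W'(u))u\,\eta(u/j)$ is bounded in $j$. By (4.1) and monotone convergence, $W'(u)u\in L^1$. Hence $W'(u)\in L^1_{\rm loc}$.

Next take $\xi=\varphi\,\eta(u/j)$ and let $j\to\infty$. This gives (4.3) for all axisymmetric $\varphi\in C_c^\infty(\mathbb R^3\setminus\Sigma)$.

Finally let $\varphi\in C_c^\infty(\mathbb R^3)$ be axisymmetric. The functions $\varphi\,(1-\eta(nr))$ are bounded in $H^1$ and converge weakly to $\varphi$. Using them with $\varphi\ge0$, monotone convergence shows that $|\ell\nabla\theta-qA|^2u\in L^1_{\rm loc}$. Dominated convergence then gives (4.3) for every such $\varphi$. Averaging over rotations extends it to all test functions.

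**Step 4: removing (4.1).** If (4.1) fails for every $C_0$, there are arbitrarily large $S$ with $k:=W'(S)/S\ge1$. Choose a bounded $u_*$ and a field $A_*$ with $I(u_*,A_*)<\lambda^2K(u_*)$. Then choose such an $S>\max(s_0,\|u_*\|_\infty)$. Define $\widetilde W=W$ on $[0,S]$ and $\widetilde W'(s)=ks$ for $s\ge S$.

Steps 1–3 apply to $\widetilde W$. Since $|\widetilde W'(s)|\le C|s|$, identity (4.3) now holds for all $\xi\in X_\ell$. Take $\xi=(u-S)_+$. Since $\Omega^2<1\le k$, we get $u\le S$. So the solution is a vortex for $W$, with the same energy and charge. ∎

## 5. Upper bounds for the threshold

In this section $W$ need only be continuous and nonnegative. Neither the definition of $q_\ell$ nor (2.6) uses differentiability.

### 5.1 Two consequences of $b<\infty$

We first show that $q_\ell\le2b$. Take $q=1$ and put $d=\int|\nabla V|^2=\int V\nu$. By (2.4), $W\ge0$ and $1-V^2\le2(1-V)$,
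$$
K_1(u)-2\int W(u)\le\int(1-V^2)\big(u^2-2W(u)\big)-d\le4b\int\nu|u|-d .
$$
Following a device of Lions (see [10]), test Poisson's equation with $|u|$. This gives $\int\nu|u|\le\sqrt d\,\|\nabla u\|_2$. The right side above is therefore at most $4b^2\|\nabla u\|_2^2$, and $q_\ell\le2b$.

Next we show that $\kappa<\infty$. For $U\in H^1(\mathbb R^2)$ write $T=\int|\nabla U|^2$, $M=M(U)$ and $e=e(U)$. The Gagliardo–Nirenberg inequality gives $M-e\le CbM\sqrt T-T$. If $e\ge M/2$, use $M-e\le Cb^2M^2$. If $e<M/2$, use $M/2\le CbM\sqrt e$. In both cases $1/e-1/M\le Cb^2$.

By definition, $e(U)\ge f_\kappa(M(U))$. Dilating $U$ gives
$$
\int_{\mathbb R^2}\big(\vartheta|\nabla U|^2+2W(U)\big)\ge f_{\kappa/\vartheta}(M(U))\qquad(0<\vartheta\le1).\tag{5.1}
$$

### 5.2 Estimates on a square

In §5.2 and §5.3 we assume
$$|2W(s)-s^2|\le Cs^3\qquad(0\le s\le1).\tag{5.2}$$
Then $b<\infty$. Fix $\delta>0$ with $2W(s)\ge s^2/2$ on $[0,2\delta]$.

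For a planar square $Q$ of side $L$ and $0\le u\in H^1(Q)$, write
$$
M=\int_Qu^2,\qquad T=\int_Q|\nabla u|^2,\qquad P=2\int_QW(u),\qquad\mu=\frac{|Q\cap\{u>\delta\}|}{L^2}.
$$

**Lemma 5.** If $\mu\le0.99$, then with $e=T+P$,
$$\mu L^2\le C(e+e^2),\qquad M\le C(1+e)^3 .$$
The constant does not depend on $L$.

*Proof.* Functions $w$ that vanish on at least one percent of $Q$ satisfy the scale-invariant Sobolev–Poincaré inequality $\|w\|_2\le C\|\nabla w\|_1$.

We have $|\{\delta<u<2\delta\}|\le CP$. So $w=\min((u-\delta)_+,\delta)$ satisfies $\|\nabla w\|_1\le Ce$, and hence $|\{u\ge2\delta\}|\le Ce^2$. This proves the first bound.

Taking $w=(u-\delta)_+$ gives $\|w\|_2^2\le C\mu L^2T$. The second bound follows from $M\le2P+2\delta^2\mu L^2+2\|w\|_2^2$. ∎

For an integer $n\ge3$, let $Q'$ be the frame of points of $Q$ within distance $L/n$ of $\partial Q$. Put $T'=\int_{Q'}|\nabla u|^2$.

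**Lemma 6.** Let $\kappa'>\kappa$ and $\kappa/\kappa'<\vartheta<1$. There are a constant $C_1$, independent of $n$, and a constant $B=B(n)$ such that, if $L\ge B$ and $\mu\le0.99$, then
$$\Big(1-\frac{B^2}{L^2}\Big)f_{\kappa'}(M)\le\vartheta T+P+C_1T' .$$

*Proof.* We may assume $\vartheta T+P\le1/\kappa'$, since $f_{\kappa'}\le1/\kappa'$. Lemma 5 then gives $M\le M_0$. The constants $M_0,c,C$ in this proof do not depend on $n$ or $L$.

By Fubini's theorem there is a square contour $\Gamma=\{x\in Q:\operatorname{dist}(x,\partial Q)=t\}$, with $L/(2n)<t<L/n$, on which
$$\int_\Gamma(|\nabla u|^2+u^2)\le Cn/L .$$
If $B$ is large, the one-dimensional Sobolev inequality gives $u\le1$ on $\Gamma$.

Let $\chi=\min(1,2n\operatorname{dist}(\cdot,\partial Q)/L)$. Define $U=u$ inside $\Gamma$, $U=\chi\min(u,1)$ between $\Gamma$ and $\partial Q$, and $U=0$ outside $Q$. Then $U\in H^1(\mathbb R^2)$ and $M(U)\le M$. Also
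$$\vartheta\int|\nabla U|^2\le\vartheta T+T'+8n^2M/L^2 .$$
By (5.2) and $b<\infty$,
$$\int\big(2W(U)-U^2\big)\le P-M+C\int_{Q'}u^3 .$$
The function $t\mapsto f_{\kappa/\vartheta}(t)-t$ is nonincreasing. So (5.1) implies
$$f_{\kappa/\vartheta}(M)\le\vartheta T+P+T'+8n^2M/L^2+C\int_{Q'}u^3.\tag{5.3}$$

The frame $Q'$ is a union of squares of side $L/n$. Apply the Gagliardo–Nirenberg inequality on each and sum. For every $\varepsilon>0$ we get
$$\int_{Q'}u^3\le CM\big(T'+n^2M/L^2\big)^{1/2}\le\varepsilon M^2+C_\varepsilon\big(T'+n^2M/L^2\big).$$
Since $M\le M_0$ and $\kappa/\vartheta<\kappa'$, we have
$$f_{\kappa/\vartheta}(M)\ge f_{\kappa'}(M)+cM^2,\qquad M\le Cf_{\kappa'}(M).$$
Insert these estimates in (5.3). Choose $\varepsilon$ small, independently of $n$, and then enlarge $B$. ∎

### 5.3 Proof of Theorem 2(b)

Fix $\kappa<\kappa'<\kappa''$, and take $\vartheta$ and $C_1$ as in Lemma 6. Fix $n$ with $\vartheta+5C_1/n\le1$, and let $B=B(n)$. Set
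$$q^2=\frac{2\pi\kappa''}{\log\ell},\qquad\tau=\frac{(\log\ell)^2}{\ell}.$$
By (2.6) and part (a), it suffices to show that $I_q\ge K_q$ for all large $\ell$. By (2.1) and (2.9), this follows from
$$
J:=\int_\Pi\Big(|\nabla u|^2+2W(u)+\Big(\frac{\ell^2}{r^2}-1\Big)\nu\Big)r\,dp\ \ge\ 0\tag{5.4}
$$
for all nonzero $u\ge0$ in $X_\ell$ with $W(u)\in L^1$. Below, constants are independent of $u$ and $\ell$, and "large $\ell$" does not depend on $u$. Integrals over squares are taken with respect to planar Lebesgue measure.

**Step 1: the charge in a square.** For $p=(r_p,z_p)\in\Pi$, let $Q_p$ be the axis-parallel square with centre $p$ and side $L_p=\tau r_p$. Let $M(p)$ and $\mu(p)$ be the quantities of §5.2 for this square, and put $N(p)=\int_{Q_p}\nu$.

By (2.7), $q^2\mathcal G\ge\kappa'$ on $Q_p\times Q_p$ for large $\ell$. Hence $V\ge\kappa'N(p)$ on $Q_p$, and so $N(p)\le(1-\kappa'N(p))M(p)$. That is,
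$$N(p)\le f_{\kappa'}(M(p))\le1/\kappa'.\tag{5.5}$$

**Step 2: averaging over squares.** Let $d\mathfrak m(p)=(1-\tau^2/4)\,\tau^{-2}r_p^{-1}\,dp$. For $x=(r,z)\in\Pi$ and large $\ell$, direct integration gives
$$\mathfrak m\{p:x\in Q_p\}=r,\qquad\mathfrak m\{p:x\in Q'_p\}\le5r/n.\tag{5.6}$$
Define
$$
j(p)=\int_{Q_p}\Big(\vartheta|\nabla u|^2+2W(u)+\Big(\frac{\ell^2}{r^2}-1\Big)\nu\Big)+C_1\int_{Q_p'}|\nabla u|^2 .
$$
By (5.6) and the choice of $n$, we have $J\ge\int j\,d\mathfrak m$.

Consider the sets of almost full squares and of transition squares,
$$
Y=\{p:\ r_p>\ell/2,\ \mu(p)>0.99\},\qquad Z=\{p:\ r_p>\ell/8,\ \tfrac1{20}<\mu(p)<\tfrac1{10}\}.
$$
For large $\ell$ we have the following bounds.

- If $r_p\le\ell/2$, then $r\le\ell$ on $Q_p$, so $j(p)\ge0$.
- If $r_p>\ell/2$ and $p\notin Y$, then $L_p\ge B$, and $B^2/L_p^2\le\ell^2/r^2$ on $Q_p$. Lemma 6 and (5.5) give $j(p)\ge0$.
- If $p\in Z$, Lemma 5 gives $T+P\ge cL_p$ on $Q_p$. Since $L_p\ge(\log\ell)^2/8$, (5.5) gives $j(p)\ge c(\log\ell)^2$.
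- If $p\in Y$, then $j(p)\ge-N(p)$.

Therefore
$$J\ge c(\log\ell)^2\,\mathfrak m(Z)-\int_YN\,d\mathfrak m.\tag{5.7}$$

**Step 3: the charge in almost full squares.** Put
$$F=\min\big(1,(20\mu-1)_+\big),\qquad\zeta(r)=\min\big(1,(8r/\ell-1)_+\big),\qquad\varphi=\zeta F .$$
The function $\mu$ is locally Lipschitz, with $|\nabla\mu(p)|\le C/L_p$. Hence $|\nabla F(p)|\le CL_p^{-1}\mathbf 1_Z(p)$ almost everywhere on $\{r>\ell/8\}$. Since $u\in L^2(\mathbb R^3)$, we have $\mu(p)\to0$ as $|p|\to\infty$ in this region. Thus $Z$ is bounded, and $\varphi$ is Lipschitz with compact support.

Let $p\in Y$ and $x\in Q_p$. Then $|Q_x\cap Q_p|\ge\frac14\min(L_x,L_p)^2$, so
$$\mu(x)\ge\tfrac14-\tfrac1{100}-O(\tau)\ge\tfrac1{10}.$$
Also $r_x\ge\ell/4$. Hence $\varphi=1$ on $Q_p$. By (5.6) and (2.8),
$$\int_YN\,d\mathfrak m\le\int_\Pi\nu\varphi^2r\,dp\le q^{-2}\int_\Pi|\nabla\varphi|^2r\,dp .$$

We have $\int\zeta'(r)^2r\,dr=3/2$ and $\sup_{r>\ell/8}F(r,z)^2\le\int_{\ell/8}^\infty|\partial_rF|\,dr$. Therefore
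$$\int_\Pi|\nabla\varphi|^2r\,dp\le C\int_Z\Big(\frac{r_p}{L_p^2}+\frac1{L_p}\Big)dp\le C\,\mathfrak m(Z).$$
Since $q^{-2}\le C\log\ell$, (5.7) becomes
$$J\ge\big(c(\log\ell)^2-C\log\ell\big)\,\mathfrak m(Z)\ge0$$
for large $\ell$. This proves (5.4). ∎

### 5.4 Proof of Theorem 2(c)

Let $W_b(s)=(s^2/2-b|s|^3)_+$. Then $W\ge W_b$ and $W_b(s)=b^{-2}W_1(bs)$. The substitution $(u,A,\Phi,q)\mapsto(bu,bA,b\Phi,q/b)$ and (2.6) give
$$q_\ell(W)\le q_\ell(W_b)=b\,q_\ell(W_1).$$
The potential $W_1$ satisfies (5.2). By §5.1, $q_\ell(W_1)\le2$ for all $\ell$. By §5.3, $\limsup q_\ell(W_1)^2\log\ell<\infty$. ∎

## 6. Nonexistence: proof of Theorem 3

Fix $S>0$ with $\inf_{s\ge S}W'(s)>0$. After enlarging $\beta$, there is $L_0>0$ such that
$$W'(s)\ge s-\beta s^2\quad\text{and}\quad W'(s)\ge-L_0s\qquad\text{for all }s\ge0 .$$
Consider an $\ell$-vortex with $q>0$. Write $\Omega=\omega(1-V)$ and $\ell\nabla\theta-qA=ke_\theta$, so that
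$$\Delta u=(k^2-\Omega^2)u+W'(u).\tag{6.1}$$
If $\ell\ge1$, let $\mathcal O=\mathbb R^3\setminus\Sigma$. If $\ell=0$, then $k=0$ and we let $\mathcal O=\mathbb R^3$. The constants $c,C$ depend only on $W$.

**Step 0: regularity and first bounds.** We have $-\Delta u\le(\omega^2+L_0)u$. The local boundedness estimate for subsolutions shows that $u$ is bounded and tends to $0$ at infinity. The functions $V$ and $A$ are Newtonian potentials of functions in $L^1\cap L^2$. So they are continuous and tend to $0$ at infinity.

The function $\psi=ue^{i\ell\theta}\in H^1$ solves
$$-(\nabla-iqA)^2\psi=\big(\Omega^2-W'(u)/u\big)\psi$$
off $\Sigma$. It solves the same equation on $\mathbb R^3$, because $\Sigma$ has zero capacity. Thus $\psi\in H^2$ is continuous. So $u$ is continuous, and it vanishes on $\Sigma$ if $\ell\ge1$. In $\mathcal O$ all the unknowns are $C^2$ by elliptic regularity, and $u>0$ by the strong maximum principle.

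If $\omega>1$, then $-\Delta u\ge\frac12(\omega^2-1)u$ for large $r$. Testing with the first Dirichlet eigenfunction of a large ball gives a contradiction. So $\omega\le1$, and $\Omega^2\le1-V$.

Let $m=\max u$. If $u-V/q$ is positive somewhere, it attains its maximum in $\mathcal O$. At that point
$$0\ge\Delta u+q\nu\ge W'(u)+(1-V)u(qu-1),$$
so $u\le\max(S,1/q)$ there. In all cases,
$$m\le S+2/q.\tag{6.2}$$

**Step 1: a large region around the axis.** Put $\Lambda=\sqrt{L_0+3}$ and
$$\rho=\sup\{t\ge0:\ k\ge\Lambda\text{ on }\{0<r<t\}\}<\infty,\qquad h=rk .$$
We claim that
$$h\ge\ell e^{-qmr},\qquad\ell\le\Lambda(2\rho+2)^{2+2qm}.\tag{6.3}$$
This is trivial for $\ell=0$, so let $\ell\ge1$.

The third equation of (1.1) reads $\Delta k=(r^{-2}+q^2u^2)k$ in $\mathcal O$. We have $k\to+\infty$ at $\Sigma$ and $\liminf k\ge0$ at infinity. So $k\ge0$ by the maximum principle. Thus $h\ge0$, and
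$$h_{rr}-h_r/r+h_{zz}=q^2u^2h .$$
Moreover $h=\ell$ on $\Sigma$, and $h\to\ell$ as $|z|\to\infty$, uniformly for bounded $r$.

This gives a comparison principle. Let $h_0:[0,\infty)\to[0,\ell]$ be continuous and tend to $0$ at infinity. Suppose that wherever $r>0$ and $h_0(r)>0$, the function $h_0$ is $C^2$ and satisfies $h_0''-h_0'/r\ge q^2u^2h_0$. Then $h\ge h_0$. Otherwise $h_0-h$ would have a positive interior maximum, where $0\ge q^2u^2(h_0-h)>0$.

The choice $h_0=\ell e^{-qmr}$ proves the first inequality in (6.3).

On $\{0<r<\rho\}$ we have $\Delta u\ge2u$, while $\Delta\cosh r\le2\cosh r$. The maximum principle gives $u\le m\cosh r/\cosh\rho$ there. Therefore
$$u\le2me^{r-\rho}\le\frac{2m}{\rho+1-r}\qquad(r<\rho+1).$$
Let $a=1+2qm$, so that $a(a-1)\ge4q^2m^2$. The comparison principle applies to $h_0=\ell\,(1-r/(\rho+1))_+^a$. It gives $k\ge\ell(2\rho+2)^{-a-1}$ for $0<r<\rho+\frac12$. The definition of $\rho$ now yields the second inequality in (6.3).

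Put
$$\gamma=q^2\log(2+\rho).$$
If $\gamma\le C$, then $q\le C$, and (6.2) and (6.3) give $\log(2+\ell)\le C\log(2+\rho)$. So any bound on $\gamma$ that depends only on $W$ proves the theorem. We may therefore assume that $\gamma$ is large.

**Step 2: if $\gamma$ is large, then $m$ is small.** For $x\in\mathbb R^3$ and $R>0$,
$$V(x)\ge\frac{cq^2}R\log\Big(2+\frac{r(x)}R\Big)\int_{B_R(x)}\nu.\tag{6.4}$$
This is immediate if $r(x)<R$. Otherwise, rotate $B_R(x)$ about $\Sigma$ through the angles $j\pi R/r(x)$, for integers $0\le j\le r(x)/R$. The resulting balls are disjoint and carry the same charge. The $j$-th lies within distance $(1+\pi j)R$ of $x$. Summing their contributions to $V=q^2G*\nu$ gives (6.4).

Let
$$f=\Omega^2u\,\min\big(1,(r-\rho+1)_+\big),\qquad g=(1-\Delta)^{-1}f .$$
Then $f^2\le\nu$, and $f$ is supported in $\{r\ge\rho-1\}$. By (6.4) with $R=1$ and $V\le1$, we have $\int_{B_1(x)}f^2\le C/\gamma$ for every $x$. The kernel $e^{-|x|}G(x)$ is locally square integrable and decays exponentially. Hence
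$$0\le g\le C\gamma^{-1/2}.$$

Put $w=u-g$. This function is continuous, and it is $C^2$ in $\mathcal O$. For $t>0$, the set $\{w\ge t\}$ is a compact subset of $\mathcal O$. Since $k^2\ge\Omega^2$ for $r<\rho$, (6.1) gives
$$\Delta w\ge W'(u)-g .$$
At a positive maximum of $w$ we get $W'(u)\le g$, so $u<S$ there if $\gamma$ is large. Thus $w<S$ and $u\le S+1$ everywhere. Since $W'$ is Lipschitz on $[0,S+1]$, there is $\varepsilon=C\gamma^{-1/2}\ge\|g\|_\infty$ such that
$$\Delta w>F'(w)\ \text{ on }\{w>0\},\qquad\text{where }F(s)=W(s)-\varepsilon s.\tag{6.5}$$

Let $s_\varepsilon$ be the largest minimum point of $F$ on $[0,S]$. Then $s_\varepsilon>0$ and $W(s_\varepsilon)\le\varepsilon S$. Since $W>0$ on $(0,S]$, we have $s_\varepsilon\to0$ as $\varepsilon\to0$. In particular $F'(s_\varepsilon)=0$ for small $\varepsilon$.

We show that $w\le s_\varepsilon$ by comparison with a one-dimensional solution, as in the sliding method [11]. Define
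$$H(s)=-\int_s^S\frac{dt}{\sqrt{2(F(t)-F(s_\varepsilon))}}\qquad(s_\varepsilon<s\le S).$$
Then $H'>0$, $H''=-F'\,(H')^3$, and $H(s)\to-\infty$ as $s\downarrow s_\varepsilon$.

Suppose the bounded open set $\{w>s_\varepsilon\}$ is nonempty. Then $H(w)-z$ attains a maximum in it. At that point $H'(w)|\nabla w|=1$, and
$$0\ge\Delta H(w)=H'(w)\big(\Delta w-F'(w)\big).$$
This contradicts (6.5). Hence $m\le s_\varepsilon+\varepsilon$, which is small when $\gamma$ is large.

**Step 3: small solutions.** By Step 2 we may assume $R:=(\beta m)^{-1/2}\ge2$. Let $x_0\in\mathcal O$ be a maximum point of $u$. Put $r_0=r(x_0)$ and $t=r_0/R$. By (6.1),
$$k(x_0)^2+V(x_0)\le\beta m=R^{-2}.\tag{6.6}$$
In particular $r_0\ge\rho$.

On $\mathbb R^3$ we have $\Delta u\ge-\beta m^2=-m/R^2$. So the mean of $u$ over $B_R(x_0)$ is at least $0.9\,m$. Since $V$ is superharmonic, its mean over this ball is at most $V(x_0)\le1/4$. The mean of $\nu=u^2-Vu^2$ is therefore at least $m^2/2$.

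By (6.4) and (6.6), $R^{-2}\ge cq^2R^2m^2\log(2+t)$. Since $m=1/(\beta R^2)$, this says
$$q^2\log(2+t)\le C.\tag{6.7}$$
In particular $q\le C$. There are two cases.

- If $t\ge R$, then $\rho\le r_0\le t^2$. By (6.7), $\gamma\le C$, and Step 1 completes the proof.
- If $t<R$, then $mr_0<1/\beta$. By (6.6) and (6.3), $t\ge r_0k(x_0)\ge\ell e^{-q/\beta}$. So $\ell\le Ct$, and (6.7) gives $q^2\log(2+\ell)\le C$. ∎

## References

[1] V. Benci, D. Fortunato, *Hylomorphic vortices in Abelian gauge theories*, arXiv preprint, March 2009.

[2] V. Benci, D. Fortunato, *Spinning Q-balls for the Klein–Gordon–Maxwell equations*, Comm. Math. Phys. 295 (2010), 639–668.

[3] D. Mugnai, M. Rinaldi, *Spinning Q-balls in Abelian gauge theories with positive potentials: existence and non existence*, Calc. Var. Partial Differential Equations (2015); arXiv:1206.2666.

[4] V. Benci, D. Fortunato, *Hylomorphic solitons and charged Q-balls: existence and stability*, arXiv:1212.3236.

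[5] C. Bonanno, *Solitons in gauge theories: existence and dependence on the charge*, arXiv:1312.5461.

[6] E. Radu, M. S. Volkov, *Stationary ring solitons in field theory: knots and vortons*, Phys. Rep. 468 (2008), 101–151; arXiv:0804.1357.

[7] A. Yu. Loginov, V. V. Gauzshtein, *Radially excited U(1) gauged Q-balls*, arXiv:2004.03446.

[8] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145 and 223–283.

[9] H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983), 486–490.

[10] D. Ruiz, *The Schrödinger–Poisson equation under the effect of a nonlinear local term*, J. Funct. Anal. 237 (2006), 655–674.

[11] H. Berestycki, L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. 22 (1991), 1–37.
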